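\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[thm]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Hr}{{\rm H}}
\newcommand{\Rr}{{\rm R}}
\newcommand{\Kr}{{\rm K}}

\begin{document}

\title[]{Exact sequences and the moduli of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{} Let $Y$ be a complex Enriques surface: a connected smooth projective surface with $q=p_g=0$ whose canonical bundle $\omega$ has order two. The purpose of this note is to simplify the proof of the following theorem of Borcherds [B]: \emph{the coarse moduli space of complex Enriques surfaces is quasi-affine.} One consequence is that a family of such surfaces over a complete connected base is isotrivial ([BKPS]).

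By Baily--Borel, the task is to trivialize a power of the Hodge bundle on the moduli space. Borcherds does this with an infinite product $\Phi$, which has since been described through analytic torsion [Y], arithmetic Riemann--Roch theorems [MR] and resultants [KMY]. The simplest earlier proof we know is that of Pappas [P]. He builds a family over a finite cover of the moduli space, using $K3$ surfaces with level structure, and applies Grothendieck--Riemann--Roch and Noether's formula to it.

We keep the appeal to Torelli and Baily--Borel made in [B] and [P], but need no Riemann--Roch theorem, no characteristic classes and no finite cover. Everything comes from the identity
$$
4[\omega]=4[\O]
$$
in the Grothendieck group of vector bundles, which is used twice. The first use trivializes a power of the Hodge bundle, locally on the base of any family. The second shows that a power of this trivialization is independent of all choices, so that it is defined on the moduli space itself.

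The identity is of a classical kind: its proof is the one which shows that the reduced $\Kr$-theory of a real projective space is $2$-primary torsion (cf.\ [At]). Besides [P], the closest earlier work is Ducrot's cube structure on the determinant of cohomology [Du], R\"ossler's use of it in a fixed point formula for involutions [R], and the application of functorial Riemann--Roch to Enriques surfaces in [AE]. These give canonical isomorphisms in much greater generality. None of their results is used below.

\section{} We begin with the standard facts on periods; see [BPV, Ch.~VIII]. Let $L^-=H\oplus H(2)\oplus E_8(-2)$, with $H$ the hyperbolic plane. This is the anti-invariant lattice of the $K3$ cover $X$ of an Enriques surface $Y$. Let $\Omega^-_0$ be the complement in
$$
\Omega^-=\{z\in \PP(L^-\otimes\C)\ |\ \langle z,z\rangle=0,\ \langle z,\bar z\rangle>0\}
$$
of the divisors $H_d=d^\perp$, for $d\in L^-$ with $\langle d,d\rangle=-2$. By Horikawa [H] and Namikawa [N], the period map is a bijection from the isomorphism classes of Enriques surfaces to the points of the coarse moduli variety
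$$
D^0=\Omega^-_0/O(L^-).
$$
This variety is Zariski open in the Baily--Borel compactification $D^*$ of $\Omega^-/O(L^-)$. For $n>0$ sufficiently divisible, the $2n$-th power of the tautological line bundle on $\Omega^-$ descends to the quotient and extends to an ample line bundle $\LL$ on $D^*$ ([BB]). Fix such an $n$ divisible by $32$. By construction, the fiber of $\LL$ at $[Y]$ is
\begin{equation}\label{fiber}
\LL_{[Y]}=\Hr^0(X,\Omega^2_X)^{\otimes 2n}=\Hr^0(Y,\omega^{\otimes 2})^{\otimes n}.
\end{equation}

A \emph{family} will be a smooth projective morphism of varieties $f:Y\to T$ whose fibers are Enriques surfaces. We write
$$
\omega=\Omega^2_{Y/T},\qquad \delta=f_*(\omega^{\otimes 2}).
$$
By cohomology and base change, $\delta$ is a line bundle and $\omega^{\otimes 2}=f^*\delta$. For $T$ smooth, the period map $\varphi:T\to D^0$ is algebraic ([Bo]), and so is the isomorphism $\varphi^*\LL\simeq\delta^{\otimes n}$ given by (\ref{fiber}).\footnote{This standard compatibility is implicit in [P] too; a general statement is [BFMT, Theorem 1.2]. We need it only for $\varphi$ dominant, where it can be tested on one nonzero cusp form. Such a form has bounded Petersson norm, so it pulls back to a section of bounded Hodge norm, which is algebraic by [Sch].}

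\begin{lemma}\label{four}
Let $f:Y\to T$ be a family and $t\in T$. After replacing $T$ by a Zariski neighborhood of $t$, we have $4[\omega]=4[\O_Y]$ in the Grothendieck ring $\Kr_0(Y)$ of vector bundles.
\end{lemma}

\begin{proof}
We may assume that $T$ is affine and $\delta$ is trivial, so that $w=[\omega]$ satisfies $w^2=1$. Take a line bundle $A$ such that both $A$ and $A\otimes\omega$ are globally generated, and put $a=[A]$. Let each of $L_1,L_2,L_3$ be one of these two bundles. General sections of $L_1,L_2,L_3$ have no common zero on the surface $Y_t$. As $f$ is proper, they have none on $Y$ once $T$ is shrunk. Their Koszul complex is then exact, and so $\prod_j(1-[L_j])=0$. Thus every monomial of degree three in $1-a$ and $1-aw$ vanishes, whence
$$
0=\bigl((1-aw)-(1-a)\bigr)^3=a^3(1-w)^3=4a^3(1-w).
$$
The lemma follows because $a$ is a unit.
\end{proof}

For a vector bundle $M$ on $Y$, consider the line bundle
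$$
\lambda(M)=(\det \Rr f_*M)^{\otimes 2}
$$
on $T$; the square removes all signs. We use only the basic properties of the determinant of cohomology ([KM]), listed below. The bundle $\lambda(M)$ and the isomorphisms in (i) and (ii) commute with base change.

\smallskip

(i) If all $\Rr^if_*M$ are locally free, then $\lambda(M)=\bigotimes_i(\det \Rr^if_*M)^{\otimes 2(-1)^i}$.

(ii) An exact sequence $0\to M'\to M\to M''\to 0$ gives an isomorphism $\lambda(M)\simeq\lambda(M')\otimes\lambda(M'')$.

(iii) In a commutative $3\times 3$ diagram with short exact rows and columns, (ii) identifies $\lambda$ of the center with the product of $\lambda$ of the four corners in two ways, rows first or columns first. These two identifications agree.

\begin{prop}\label{canonical}
To each family $f:Y\to T$ one can attach a nowhere vanishing section $\sigma_{Y/T}$ of $\delta^{\otimes 32}$, compatibly with isomorphisms of families and with base change.
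\end{prop}

\begin{proof}
Each of $\O_Y$, $\omega$, $\omega^{\otimes 2}$ has a single nonzero direct image: $f_*\O_Y=\O_T$, $\Rr^2f_*\omega=\O_T$ (by the trace map), and $f_*(\omega^{\otimes 2})=\delta$. Hence, if we put
$$
\mu(M)=\bigl(\lambda(\omega\otimes M)\otimes\lambda(M)^{-1}\bigr)^{\otimes 4},
$$
then (i) gives $\mu(\O_Y)=\O_T$ and $\mu(\omega)=\delta^{\otimes 8}$.

Suppose first that $4[\omega]=4[\O_Y]$ in $\Kr_0(Y)$. This means that there are finitely many exact sequences $0\to V_i'\to V_i\to V_i''\to 0$ and integers $m_i$ such that
\begin{equation}\label{rel}
4\,\omega-4\,\O_Y=\sum_i m_i\,(V_i-V_i'-V_i'')
\end{equation}
as formal sums of vector bundles. (Isomorphisms are counted among the exact sequences, so no identifications are implicit here.) Tensoring with $M$ and applying $\lambda$ term by term, we get
$$
\mu(M)=\bigotimes_i\bigl(\lambda(V_i\otimes M)\otimes\lambda(V_i'\otimes M)^{-1}\otimes\lambda(V_i''\otimes M)^{-1}\bigr)^{\otimes m_i}.
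$$
Each factor is trivialized by (ii), and this gives a generator $s(M)$ of $\mu(M)$. Set
$$
\sigma_{Y/T}=\bigl(s(\omega)/s(\O_Y)\bigr)^{\otimes 4},
$$
a generator of $\delta^{\otimes 32}$.

We claim that $\sigma_{Y/T}$ does not depend on the choice of (\ref{rel}). Let $0\to M'\to M\to M''\to 0$ be exact. By (ii) it gives an isomorphism $\mu(M)\simeq\mu(M')\otimes\mu(M'')$, which makes no reference to (\ref{rel}). This isomorphism sends $s(M)$ to $s(M')\otimes s(M'')$, by (iii) applied to the tensor product of our sequence with each $0\to V_i'\to V_i\to V_i''\to 0$. The same holds for the generators $s'(M)$ coming from another choice of (\ref{rel}). So the units $c(M)=s'(M)/s(M)$ on $T$ satisfy
$$
c(M)=c(M')\,c(M'').
$$
In other words, $c$ is a homomorphism $\Kr_0(Y)\to \Hr^0(T,\O_T^*)$. As $4[\omega]=4[\O_Y]$, we have $c(\omega)^4=c(\O_Y)^4$, which is the claim.

A relation (\ref{rel}) pulls back to another such relation under a base change or an isomorphism of families, so by the claim $\sigma_{Y/T}$ is compatible with both. For an arbitrary family, Lemma \ref{four} lets us define $\sigma_{Y/T}$ locally on $T$, and by this compatibility the local sections glue.
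\end{proof}

We now prove the theorem. Taking $T$ to be a point and using (\ref{fiber}), we obtain at every point of $D^0$ a well-defined nonzero vector
$$
\Psi([Y])=\sigma_{Y/\C}^{\otimes n/32}\in\LL_{[Y]}.
$$
For any family over a smooth base $T$, the map $\Psi\circ\varphi$ from $T$ to the total space of $\LL$ is a morphism, because it is given by $\sigma_{Y/T}^{\otimes n/32}$.

It is routine to deduce that $\Psi$ is a regular section. Every Enriques surface $Y_0$ is a fiber of a family, over a smooth connected $T$, whose Kodaira--Spencer map at $Y_0$ is onto. (Embed $Y_0$ in a projective space $\PP$ with $\Hr^1(Y_0,\O(1))=0$. The Euler sequence gives $\Hr^1(Y_0,T_\PP|_{Y_0})=0$, and $\Hr^2(Y_0,T_{Y_0})=0$ since the $K3$ cover has no $1$-forms. By the normal bundle sequence, a neighborhood of $Y_0$ in the Hilbert scheme will do.) By local Torelli, a local lift of $\varphi$ to $\Omega_0^-$ is then a submersion at $Y_0$. It follows that $\Psi$ is holomorphic near $[Y_0]$. It also follows that the constructible set $\varphi(T)$ contains a classical, hence a Zariski, neighborhood of $[Y_0]$. So finitely many sets $\varphi(T)$ cover $D^0$, and the graph of $\Psi$ is constructible, being the union of the images of the corresponding morphisms $(\varphi,\Psi\circ\varphi)$. The graph is classically closed, hence Zariski closed, and a holomorphic map with algebraic graph is regular ([Se, Prop.~8]).

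Thus $\Psi$ trivializes the ample line bundle $\LL|_{D^0}$. The structure sheaf of $D^0$ is therefore ample, which is to say that $D^0$ is quasi-affine ([EGA, 5.1.2]). This proves the theorem.

The finer description of $D^0$ follows as in [B]. The variety $D^*$ is normal with one-dimensional boundary, and the closure $\Delta\subset D^*$ of the image of $\bigcup_d H_d$ is irreducible ([N]). So the divisor of $\Psi$ on $D^*$ is $m\Delta$, with $m>0$ because $\LL$ is ample. Hence $D^*-\Delta$ is affine. By Sterk's description of the boundary ([St], see [B]), the complement of $D^0$ in this affine variety is an affine line.

\begin{Remark}
The proofs of Lemma \ref{four} and Proposition \ref{canonical} are valid as written for families of classical Enriques surfaces over any infinite field. For a finite field, construct $\sigma_{Y/T}$ over the algebraic closure; it is Galois invariant by the proposition, and so descends. Thus $\delta^{\otimes 32}$ is canonically trivial in every characteristic, also when $T$ is singular or not quasi-projective. We have not tried to make the exponent optimal.
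\end{Remark}

\end{document}
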